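\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Sklyanin invariant integration in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains' difference operators on $BC_n$-symmetric theta functions extend
the Sklyanin algebra to $n$ variables. For every $n$ and every positive
integer coupling, we construct an invariant scalar product as an
integral over $n$ copies of the torus and compute its reproducing
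kernel. The case $n=1$ is Sklyanin's conjecture, proved by Rosengren. We
determine how far the deformation parameter can be moved, show that
weights of this type require integer coupling, and evaluate an integral
of Selberg type.
\end{abstract}

\maketitle

\section{Introduction}

Sklyanin's quadratic algebra \cite{S1} comes from the Yang--Baxter
equation for the eight-vertex model. It acts by difference operators on
even theta functions of order $2N$, a space which replaces the spin $N/2$
representation of $\mathrm{SU}(2)$. In \cite{S2} this space was given a
scalar product, an area integral over the torus that makes the generators
self-adjoint, and a product formula was proposed for the reproducing
kernel. Rosengren \cite{Ro} proved the formula and found the
normalization.

Later work has clarified the algebraic side. Rains and Ruijsenaars
\cite{RR} recovered the kernel from identities for the generators, and
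Spiridonov \cite{Sp} studied a different pairing, given by a contour
integral. Rains \cite{R1} extended the generators to operators on
$BC_n$-symmetric theta functions, which depend on a coupling parameter
$t=q^\kappa$ in addition to the step $q$. He also constructed an
$n$-variable kernel function \cite{R2}. As far as we know, the area
integral has no counterpart in that theory, apart from the cases $t=1$
and $t=q$, where one can simply take tensor powers.

Here we supply such a counterpart for all $n$ and all positive integers
$\kappa$. Theorem \ref{main}, our main result, gives the scalar product
and its reproducing kernel. The weight and the kernel are both built from
one explicit finite sum of theta functions, taken at two values of a
parameter. The constant is $n!$ times a power of Rosengren's constant, and
the range of $q$ cannot be enlarged. Proposition \ref{inv} shows that the
scalar product is invariant under Rains' operators. Our second result,
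Theorem \ref{nogo}, explains the restriction on the coupling: for $n\ge2$
and generic $q$, the difference equation expressing invariance has a
solution of Sklyanin's form only if $t$ is a positive power of $q$, up to
periods.

One feature of the one-variable theory is lost. Although the scalar
product is positive definite and the weight is real, the weight need not
be non-negative. We show that it does take negative values in part of the
range when $\kappa\geq3$, but we have not determined exactly where it is
non-negative.

The finite sum just mentioned is an elliptic Baker--Akhiezer function. We
take from Chalykh and Veselov \cite{CV} and Chalykh \cite{C} the idea of
characterizing such functions by quasi-invariance and deducing their
properties from uniqueness. Our construction is modelled on the iterated
residues of Felder and Veselov \cite{FV} and on the branching formula in
\cite{R2}. In particular, the reproducing kernel should be regarded as a
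specialization of Rains' kernel; what is new is the integral that it
reproduces. Contour integrals of trigonometric Baker--Akhiezer functions
appear in \cite{CE}. A rational one, evaluated at a pair $(z,\bar z)$ as
ours will be, was recently identified with an eigenvalue density by Xiao,
Chen and Ryu \cite{XCR}. Our proofs use Rosengren's one-variable results
and are otherwise self-contained.

Notation is collected in Section \ref{pre} and the results are stated in
Section \ref{res}. Sections \ref{qis}--\ref{nis} contain the proofs. We
end with two short sections, on a Selberg-type evaluation and on the sign
of the weight.

\section{Preliminaries}\label{pre}

\subsection{Theta functions}

Fix $\tau\in i\mathbb R_{>0}$ and put $\Lambda=\mathbb Z+\tau\mathbb Z$,
$\omega=(1+\tau)/2$, $p=e^{2\pi i\tau}$ and $q=e^{4\pi i\eta}$. We use
Jacobi's functions
\begin{align*}
\theta(x)&=ip^{1/8}e^{-\pi ix}\prod_{j\geq0}
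(1-p^{j+1})(1-p^je^{2\pi ix})(1-p^{j+1}e^{-2\pi ix}),\\
\theta_3(x)&=p^{1/8}e^{\pi ix}\theta(x+\omega).
\end{align*}
Both are real on the real line. The first is odd, has simple zeroes on
$\Lambda$ and satisfies
$$\theta(x+1)=-\theta(x),\qquad
\theta(x+\tau)=-e^{-\pi i(2x+\tau)}\theta(x).$$
The second is even and $1$-periodic. We abbreviate
$\theta(x\pm y)=\theta(x+y)\theta(x-y)$, likewise for $\theta_3$, and
$$\theta(x+\vec a)=\prod_{r=1}^4\theta(x+a_r),\qquad [x]=\theta(2\eta x),
\qquad[x]_k=\prod_{r=0}^{k-1}[x+r].$$

We call $\eta$ \emph{generic} if no non-zero integer multiple of it lies
in $\Lambda$. Generic points are dense in the connected set
$$\Omega_r=\{\eta\in\mathbb R:2r|\eta|<1\}\cup
\{\eta\in i\mathbb R:2r|\eta|<|\tau|\}.$$
If $0\neq\eta\in\Omega_r$, then $[j]\neq0$ for $j=1,\dots,r$.

\subsection{Higher order theta functions}

A meromorphic function has \emph{degree} $N\in\mathbb Z$ if
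$$f(-x)=f(x+1)=f(x),\qquad f(x+\tau)=e^{-2\pi iN(2x+\tau)}f(x).$$
Such a function has even order at the points of $\frac12\Lambda$. The
entire functions of degree $N$ form a space $\Theta_N$, which is zero for
$N<0$ and otherwise has dimension $N+1$. If $f\in\Theta_N$ vanishes at $a$,
then $f(x)/\theta(x\pm a)\in\Theta_{N-1}$.

For $j\geq0$, let
$$K_j(u,v)=\prod_{r=0}^{j-1}\theta(u+(2r-j+1)\eta\pm v),\qquad
K_{-j}=1/K_j.$$
For any integer $\lambda$, the function $K_\lambda$ has degree $\lambda$
in both variables, is even in $\eta$, and satisfies
$K_\lambda(v,u)=(-1)^\lambda K_\lambda(u,v)$ and
\begin{equation}\label{k1}
K_\lambda(u+\epsilon\eta,v)=\theta(u+\epsilon\lambda\eta\pm v)\,
K_{\lambda-1}(u,v),\qquad\epsilon=\pm1.
\end{equation}
By iteration, for $0\le k\le M$,
\begin{multline}\label{k2}
\frac{K_{\lambda+M}(u+(2k-M)\eta,v)}{K_\lambda(u,v)}\\
=\prod_{r=1}^k\theta(u+(\lambda-1+2r)\eta\pm v)
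\prod_{r=1}^{M-k}\theta(u-(\lambda-1+2r)\eta\pm v).
\end{multline}

\subsection{The half-period shift}

For $f$ of degree $N$, put
$$(Jf)(u)=p^{N/4}e^{2\pi iNu}f(u+\omega).$$
The map $J$ is multiplicative and sends $\theta(u\pm v)$ to
$\theta_3(u\pm v)$. It therefore preserves $\Theta_N$ and commutes with
$f\mapsto\overline{f(\bar u)}$. One has $J^2=(-1)^N$, and $i^NJ$ is the
involution used in \cite{Ro}. A subscript indicates the variables on which
$J$ acts; on a vector of variables it acts in each coordinate. We have
$$J_uJ_vK_\lambda=K_\lambda,\qquad
J_uK_j(u,v)=H_j(u,v):=\prod_{r=0}^{j-1}\theta_3(u+(2r-j+1)\eta\pm v).$$

\subsection{Invariant integration in one variable}

Let $L\ge0$ and $\eta\in\Omega_{L+1}$. Then $H_{L+2}(u,\bar u)>0$, and
Sklyanin's weight is a constant multiple of
$$M_L(u)=\frac{|\theta(2u)|^2}{H_{L+2}(u,\bar u)}.$$
Writing $dA$ for Lebesgue measure, Rosengren's theorem
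\cite[Theorem 3.3]{Ro} says that, for $f\in\Theta_L$,
\begin{equation}\label{ros}
\int_{\mathbb C/\Lambda}f(u)H_L(w,\bar u)M_L(u)\,dA=C_Lf(w),\qquad
C_L=\frac{4\pi\eta}{\theta'(0)\,[L+1]}.
\end{equation}
(His kernel is $p^{-L/4}H_L$ and his weight is $p^{(L+2)/4}M_L$.) At
$\eta=0$, the constant is defined by continuity.

\subsection{Rains' operators}

From now on $u,v\in\mathbb C^n$. For $a\in\mathbb C^4$ with
$\sum a_r=0$, define
\begin{multline*}
D_{\lambda,\kappa}(a)F(u)=\sum_{\epsilon\in\{\pm1\}^n}
\prod_{i=1}^n\frac{\theta(\epsilon_iu_i+\vec a-\frac12\lambda\eta)}
{\theta(2\epsilon_iu_i)}\\
\times\prod_{i<j}\frac{\theta(\epsilon_iu_i+\epsilon_ju_j+2\kappa\eta)}
{\theta(\epsilon_iu_i+\epsilon_ju_j)}\,F(u+\epsilon\eta).
\end{multline*}
This operator commutes with permutations. It preserves the property of
having degree $\lambda-\kappa(n-1)$ in each variable, as one checks term
by term.

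We fix integers $N,m\geq0$, taking $m=0$ if $n=1$, and write
$$\kappa=m+1,\qquad d=m(n-1),\qquad L=N+\kappa(n-1).$$
Let $V$ be the space of symmetric elements of $\Theta_N^{\otimes n}$; its
dimension is $\binom{N+n}n$. The operators $D(a)=D_{L,\kappa}(a)$ preserve
$V$, since symmetry excludes their apparent simple poles
\cite[Proposition 1.1]{R1}. For $n=1$ they span the same space as
Sklyanin's generators. We also need the antisymmetric, $J$-invariant
products
$$\Delta(u)=\prod_{i<j}\theta(u_i\pm u_j),\qquad
\Delta_m(u)=\prod_{i<j}\prod_{s=-m}^m\theta(u_i+2s\eta\pm u_j).$$

\subsection{Baker--Akhiezer functions}

Let $s_{ij}$ interchange the $i$th and $j$th coordinates. A function $F$
is \emph{quasi-invariant} if
$$F(u)=F(s_{ij}u)\quad\text{whenever}\quad u_i-u_j=2s\eta,\quad
s=1,\dots,m.$$
The functions that occur will have no poles along these hyperplanes.

An integer $\lambda$ is \emph{admissible} if $\lambda\geq m$ or
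$\lambda<-d$. For such $\lambda$ we define $P_\lambda(u,v)$ by recursion
in $n$, keeping $m$ fixed. In one variable $P_\lambda=1$. For $n\geq2$,
\begin{multline}\label{rec}
P_\lambda(u,v)=(-1)^{\kappa\binom{n-1}2}
\frac{[1]_m^{n-1}}{[\lambda+1]_m^{n-1}}\,\Delta_m(u)
\sum_{z\in Z_1\times\dots\times Z_{n-1}}\Delta(z)P_{\lambda+m}(z,v')\\
\times\prod_{j=1}^{n-1}
\frac{K_{\lambda+m}(z_j,v_j)}{K_\lambda(u_j,v_j)}\,
\frac{K_\lambda(u_j,v_n)}{K_{\lambda-m}(z_j,v_n)}\,
\frac{r_j}{\prod_{i=1,\,i\neq j}^nK_{m+1}(z_j,u_i)},
\end{multline}
where $v'=(v_1,\dots,v_{n-1})$ and
$$Z_j=\{u_j+(2k-m)\eta:0\le k\le m\},\qquad
r_j=\Res_{x=z_j}\frac{\theta'(0)\theta(2x)}{K_{m+1}(x,u_j)}.$$
Note that $\lambda+m$ is admissible for $n-1$ variables. The first two
quotients in the second line are products of the form \eqref{k2}. Thus
$P_\lambda$ is a sum of $\kappa^{\binom n2}$ quotients of products of
theta functions. For example, $P_\lambda=1$ if $m=0$, and if $n=2$, $m=1$
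it equals
$$\sum_{\epsilon=\pm1}\epsilon\,
\frac{\theta(u_1-2\epsilon\eta\pm u_2)\,
\theta(u_1+\epsilon(\lambda+1)\eta\pm v_1)\,
\theta(u_1-\epsilon(\lambda-1)\eta\pm v_2)}{[\lambda+1]\,\theta(2u_1)}.$$
The \emph{Baker--Akhiezer function} is
$$\Psi_\lambda(u,v)=P_\lambda(u,v)\prod_{i=1}^nK_\lambda(u_i,v_i).$$

\section{Statement of results}\label{res}

We begin with the properties of $P_\lambda$, most of which are hidden in
\eqref{rec}.

\begin{proposition}\label{ba}
Let $\eta$ be generic and $\lambda$ admissible.
\begin{enumerate}[\rm(i)]
\item $P_\lambda$ belongs to $\Theta_d$ in each of its $2n$ variables.
\item $\Psi_\lambda$ is quasi-invariant in $u$ and in $v$.
\item If $\epsilon=\pm1$ and $v_i=u_i+\epsilon(\lambda+1)\eta$ for all
$i$, then
$$P_\lambda(u,v)=\prod_{i<j}\prod_{s=1}^m
\theta(u_i+2\epsilon s\eta\pm u_j)\,\theta(v_i-2\epsilon s\eta\pm v_j).$$
\item For every permutation $\sigma$,
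$$P_\lambda(u,v)=P_\lambda(\sigma u,\sigma v)=P_\lambda(v,u)
=J_uJ_vP_\lambda(u,v).$$
\item $P_\lambda$ is even in $\eta$, and $\gamma_\lambda P_\lambda$
extends to an entire function of $\eta$, where
$\gamma_\lambda=\prod_{j=1}^{n-1}[\lambda+1]_{jm}/[1]_m^j$.
\end{enumerate}
\end{proposition}

The values $\lambda=-L-2$ and $\lambda=L$ are both admissible. The first
gives the weight
\begin{equation}\label{w}
W(u)=|\Delta(u)|^2\,(J_uP_{-L-2})(u,\bar u)\prod_{i=1}^nM_L(u_i)
\end{equation}
and the form
\begin{equation}\label{sp}
\langle f,g\rangle=\int_{(\mathbb C/\Lambda)^n}f(u)\overline{g(u)}\,W(u)\,dA,
\qquad f,g\in V.
\end{equation}
The factor multiplying $\prod M_L(u_i)$ in the integrand has degree $L$ in
each $u_i$ and each $\bar u_i$, so the integrand is periodic. Since
$\gamma_{-L-2}$ does not vanish on $\Omega_{L+1}$, the weight is defined
and continuous for $\eta\in\Omega_{L+1}$.

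The weight is real, so \eqref{sp} is Hermitian. Indeed, $J_u^2=(-1)^{nd}=1$
on $P_\lambda$, so (iv) shows that $J_uP_\lambda$ is symmetric under
$u\leftrightarrow v$. Moreover,
$\overline{P_\lambda(u,v)}=P_\lambda(\bar u,\bar v)$ for real or imaginary
$\eta$, by \eqref{rec} and evenness in $\eta$.

The second value of $\lambda$ gives the kernel
\begin{equation}\label{ker}
\cK(u,v)=\frac1{\Delta_m(u)\Delta_m(v)}\sum_{\sigma\in\mathfrak S_n}
\sgn(\sigma)\,\Psi_L(u,\sigma v).
\end{equation}
For generic $\eta$, the sum is antisymmetric and quasi-invariant in $u$
and in $v$, and hence divisible by the denominator. Counting degrees gives
$\cK\in V\otimes V$.

\begin{theorem}\label{main}
Let $L_*=L+\max(m,1)$ and $\eta\in\Omega_{L_*}$. Then the form \eqref{sp}
is positive definite, and its reproducing kernel is
$(J_u\cK)(u,\bar v)/(n!\,C_L^n)$. That is,
\begin{equation}\label{rep}
\int_{(\mathbb C/\Lambda)^n}f(u)\,(J_w\cK)(w,\bar u)\,W(u)\,dA
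=n!\,C_L^n\,f(w),\qquad f\in V.
\end{equation}
Any singularities of $\cK$ at non-generic $\eta\in\Omega_{L_*}$ are
removable. At the end points of $\Omega_{L_*}$ the statement breaks down:
if $m\le1$ then $C_L$ is infinite, and if $m\geq2$ the form is degenerate.
\end{theorem}

For $n=1$ this is \eqref{ros}, with the same range of $\eta$. The next
result extends \cite[Proposition 3.1]{Ro}, which is its case $n=1$.

\begin{proposition}\label{inv}
For $\eta\in\Omega_{L_*}$, the adjoint of $D(a)$ with respect to
\eqref{sp} is
$$D(a)^*=\begin{cases}(-1)^nJD(-\bar a)J^{-1},&\eta\in\mathbb R,\\
JD(\bar a)J^{-1},&\eta\in i\mathbb R.\end{cases}$$
\end{proposition}

Rains' operators act on $V$ for any complex $\kappa$, with
$L=N+\kappa(n-1)$, so one may ask for a weight in that generality. Put
$\delta(u)=\Delta(u)\prod_i\theta(2u_i)$, so that
$W=|\delta(u)|^2(J_u\Psi_{-L-2})(u,\bar u)$. Shifting the variables in
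each term shows that the formal transpose of $D_{L,\kappa}(a)$ with
respect to the density $\delta$ is $(-1)^nD_{-L-2,1-\kappa}(-a)$. The
equation that makes a weight $|\delta(u)|^2(J_u\Psi)(u,\bar u)$ formally
invariant is therefore
\begin{equation}\label{pe}
D^u_{-L-2,1-\kappa}(a)\Psi=(-1)^nD^v_{-L-2,1-\kappa}(-a)\Psi
\qquad\text{for all }a,
\end{equation}
where the superscript indicates the variables acted on. For $n=1$, this is
the identity behind the proof of invariance in \cite[Section 4]{Ro}. We
say that a meromorphic function $\Psi(u,v)$ is \emph{of Sklyanin's form} if
it has degree $-N-n-1$ in each $u_i$ and becomes entire on multiplication
by finitely many factors $\theta(u_i+c\pm v_i)$ with constant $c$.

\begin{theorem}\label{nogo}
Let $n\geq2$, let $\eta$ be generic and let $\kappa\in\mathbb C$. If
\eqref{pe} has a non-zero solution of Sklyanin's form, then
$2(\kappa-j)\eta\in\Lambda$ for some positive integer $j$. Conversely, if
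$\kappa$ is a positive integer, then $\Psi_{-L-2}$ is such a solution.
\end{theorem}

\section{Uniqueness of quasi-invariants}\label{qis}

In this section and the next, $\eta$ is generic. We fix $v$ such that
none of $2v_i$, $v_i+v_j$, $v_i-v_j$ ($i\neq j$) lies in
$\eta\mathbb Z+\Lambda$.

\begin{lemma}\label{uni}
Let $0\neq Q\in\Theta_{d_1}\otimes\dots\otimes\Theta_{d_n}$, and let
$\lambda_i$ be integers such that, for each $i$, either $\lambda_i\geq m$
or $\lambda_i+d_i<0$. Suppose that $Q(u)\prod_iK_{\lambda_i}(u_i,v_i)$ is
quasi-invariant, and put $e_i^\epsilon=v_i-\epsilon(\lambda_i+1)\eta$.
\begin{enumerate}[\rm(a)]
\item One has $d_i\geq m(n-1)$ for all $i$.
\item If all $d_i=m(n-1)$, then $Q(e_1^+,\dots,e_n^+)\neq0$.
\item If all $d_i=m(n-1)+1$, then
$Q(e_1^{\epsilon_1},\dots,e_n^{\epsilon_n})\neq0$ for some choice of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=1$ is clear; in (c), note that $\lambda_1\neq-1$, so
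$e_1^+\pm e_1^-\notin\Lambda$. We proceed by induction, using two
operations.

If $Q$ vanishes identically on $u_n=e_n^\epsilon$, we may \emph{remove} the
factor $\theta(u_n\pm e_n^\epsilon)$ and absorb it in $K_{\lambda_n}$, by
\eqref{k1}. This replaces $(d_n,\lambda_n,v_n)$ by
$(d_n-1,\lambda_n+1,v_n-\epsilon\eta)$ and preserves the hypotheses.

Otherwise we may \emph{restrict} to $u_n=e_n^\epsilon$. Changing the sign
of $v$ if necessary, let $\epsilon=+$. For $j<n$ and $1\le s\le m$,
quasi-invariance and \eqref{k1} give
\begin{multline*}
Q\big|_{u_j=w+2s\eta,\,u_n=w}=Q\big|_{u_j=w,\,u_n=w+2s\eta}\\
\times\frac{K_{\lambda_j}(w,v_j)}{K_{\lambda_j}(w+2s\eta,v_j)}
\prod_{r=0}^{s-1}\frac{\theta(w+(2r+1+\lambda_n)\eta\pm v_n)}
{\theta(w+(2r+1-\lambda_n)\eta\pm v_n)}.
\end{multline*}
At $w=e_n^+$ the numerator with $r=0$ vanishes. Nothing is singular there,
because $\lambda_n\notin\{0,\dots,m-1\}$. Hence
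$$Q\big|_{u_n=e_n^+}=Q'(u_1,\dots,u_{n-1})
\prod_{j<n}\prod_{s=1}^m\theta\big(u_j\pm(e_n^++2s\eta)\big).$$
The double product is symmetric and is non-zero at
$u_j=e_j^{\epsilon_j}$. Thus $Q'$ satisfies the hypotheses in $n-1$
variables, with degrees $d_j-m$.

For (a), remove factors as long as possible and then restrict. By
induction, $d_j\geq m(n-1)$ for $j<n$, and $u_n$ can be replaced by any
other variable. In case (b), part (a) forbids a removal, so we may restrict
to $u_n=e_n^+$ and use induction. In case (c), if $Q$ vanished on both
$u_n=e_n^+$ and $u_n=e_n^-$, we could absorb both factors and obtain
$K_{\lambda_n+2}(u_n,v_n)$, again contradicting (a). So we may restrict to
one of them.
\end{proof}

\section{Proof of Proposition \ref{ba}}\label{bas}

We use induction on $n$, the case $n=1$ being trivial. By \eqref{k2}, each
term of \eqref{rec} lies in $\Theta_d$ as a function of each $v_j$. To
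study the dependence on $u$, take $v$ generic and consider
$$\Phi(z)=\Delta(z)\Psi_{\lambda+m}(z,v')\prod_{j=1}^{n-1}
\frac{\theta'(0)\theta(2z_j)}
{K_{\lambda-m}(z_j,v_n)\prod_{i=1}^nK_{m+1}(z_j,u_i)}.$$
This function is symmetric in $u$. It is odd and elliptic in each $z_j$,
since $\theta(2z_j)$ has the multipliers of degree $2$ and
$$(n-2)+(\lambda+d)+2-(\lambda-m)-n(m+1)=0.$$
In particular, its residues at $z_j$ and $-z_j$ agree. Let
$I(i_1,\dots,i_{n-1})$ be the sum of its iterated residues over
$Z_{i_1}\times\dots\times Z_{i_{n-1}}$. Then \eqref{rec} reads
\begin{equation}\label{ri}
\Psi_\lambda(u,v)=c\,\Delta_m(u)\prod_{i=1}^nK_\lambda(u_i,v_n)\;
I(1,\dots,n-1),
\end{equation}
where $c$ is the constant in front of \eqref{rec}. It follows that
$\Psi_\lambda$ has degree $\lambda+d$ in each $u_i$, so $P_\lambda$ has
degree $d$.

The basic observation is that
\begin{equation}\label{van}
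I(i_1,\dots,i_{n-1})=0\quad\text{if two of the indices coincide.}
\end{equation}
Indeed, two points of the same $Z_i$ differ by $2s\eta$ with $|s|\le m$.
Interchanging them fixes $\Psi_{\lambda+m}$, by induction, and changes the
sign of $\Delta$.

\emph{Absence of poles.} By \eqref{rec}, evenness and quasi-periodicity,
we need only examine generic points of the hyperplanes
$2u_i\in2\eta\mathbb Z+\Lambda$ and $u_i-u_j=2s\eta$, where $i<j$ and
$|s|\le m$. In the first case, the sum over $Z_i$ is half the sum over
$Z_i\cup(-Z_i)$. The latter is an integral over a contour on the torus
which can be held fixed as $u$ crosses the hyperplane, so it is
holomorphic.

In the second case, if $j<n$, then \eqref{van} lets us sum $z_j$ over
$Z_i\cup Z_j$, which is again an integral over a fixed contour. Whether or
not $j<n$, only the sum over $z_i\in Z_i$ can then produce a singularity.
It is at most a simple pole, from $1/K_{m+1}(z_i,u_j)$, and is cancelled by
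$\Delta_m$. This proves (i).

\emph{Quasi-invariance in $u$.} Write $I=I(1,\dots,n-1)$, and let $I'$ be
obtained from it by interchanging the labels $i$ and $j$. As $\Delta_m$ is
antisymmetric,
\begin{equation}\label{dif}
\Psi_\lambda(u,v)-\Psi_\lambda(s_{ij}u,v)
=c\,\Delta_m(u)\prod_{k=1}^nK_\lambda(u_k,v_n)\;(I+I').
\end{equation}
By \eqref{van}, $I+I'$ is the sum in which $z_i$, and $z_j$ if $j<n$, run
over $Z_i\cup Z_j$. It is therefore holomorphic at generic points of
$u_i-u_j=2s\eta$, and \eqref{dif} vanishes there.

\emph{The special value.} Let $v_j=u_j+(\lambda+1)\eta$ for all $j$. By
\eqref{k2}, only the term with $z_j=u_j-m\eta$ survives in \eqref{rec}. For
this term, with $A_j=\prod_{s=0}^{m-1}\theta(2u_j-2s\eta)$,
\begin{gather*}
r_j=\frac{(-1)^m}{[1]_mA_j},\qquad
\frac{K_{\lambda+m}(z_j,v_j)}{K_\lambda(u_j,v_j)}=(-1)^m[\lambda+1]_mA_j,\\
\frac{K_\lambda(u_j,v_n)}{K_{\lambda-m}(z_j,v_n)}
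=\prod_{s=1}^m\theta(v_j-2s\eta\pm v_n),\qquad
\frac{K_{2m+1}(u_j,u_n)}{K_{m+1}(z_j,u_n)}
=\prod_{s=1}^m\theta(u_j+2s\eta\pm u_n),
\end{gather*}
and for $i<j<n$,
$$\frac{K_{2m+1}(u_i,u_j)\,\theta(z_i\pm z_j)}
{K_{m+1}(z_i,u_j)K_{m+1}(z_j,u_i)}
=(-1)^\kappa\prod_{s=1}^m
\frac{\theta(u_i+u_j+2s\eta)}{\theta(z_i+z_j+2s\eta)}.$$
Since $v_j=z_j+(\lambda+m+1)\eta$, the factor $P_{\lambda+m}(z,v')$ is known
by induction. Multiplying everything together, and using
$\Delta_m=\prod_{i<j}K_{2m+1}(u_i,u_j)$, gives (iii) for $\epsilon=1$.
Changing the signs of $u$ and $v$ gives the other case.

\emph{Symmetries.} By Lemma \ref{uni}(b), $P_\lambda(\cdot,v)$ is the only
$Q\in\Theta_d^{\otimes n}$ for which $Q\prod K_\lambda(u_i,v_i)$ is
quasi-invariant and which takes the value (iii) for $\epsilon=1$. That
value is invariant under simultaneous permutations, because
$u_i-u_j=v_i-v_j$. Hence $P_\lambda(\sigma u,\sigma v)=P_\lambda(u,v)$.
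Adding $\omega$ to all variables multiplies the value by
$p^{-nd/2}e^{-2\pi id\sum_j(u_j+v_j)}$, so the same argument gives
$J_uJ_vP_\lambda=P_\lambda$.

Next, suppose that $v_j-v_n=2s\eta$ with $|s|\le m$. By \eqref{k2} with
$M=2m$, the quotient $K_{\lambda+m}(z_j,v_j)/K_{\lambda-m}(z_j,v_n)$ is
entire in $z_j$. So the poles of $\Phi$ in $z_j$ lie in the sets $\pm Z_i$,
and the residues over $Z_1\cup\dots\cup Z_n$ add up to zero. By
\eqref{van}, only $Z_j$ and $Z_n$ contribute, so $I+I'=0$ for the
transposition $s_{jn}$. Therefore
$$\Psi_\lambda(u,v)=\Psi_\lambda(s_{jn}u,v)=\Psi_\lambda(u,s_{jn}v).$$
Using simultaneous permutations, we get quasi-invariance in $v$ for all
pairs, which completes (ii). Now $P_\lambda(v,u)$ also has the two
characterizing properties, by (iii) with $\epsilon=-1$. This completes
(iv).

\emph{Dependence on $\eta$.} The recursion is unchanged by
$\eta\mapsto-\eta$. The function $\gamma_\lambda\Psi_\lambda$ satisfies
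\eqref{ri} with $c=\pm1$. Near any given $\eta$, and for generic $u,v$, the
sum $I$ is an integral over fixed contours on the torus, so it is
holomorphic in $\eta$. Since $P_\lambda$ lies in a fixed
finite-dimensional space, this proves (v).

\section{The reproducing property}\label{rps}

For $\eta\in\Omega_{L+1}$, consider the bilinear form
$$B(f,g)=C_L^{-n}\int_{(\mathbb C/\Lambda)^n}(Jf)(u)\,g(\bar u)\,W(u)\,dA,
\qquad f,g\in V.$$
Applying $J_w$, we see that \eqref{rep} is equivalent to
\begin{equation}\label{bk}
B(f,\cK(w,\cdot))=n!\,f(w).
\end{equation}
In this section we prove \eqref{bk} for generic $\eta\in\Omega_{L+1}$. We
will turn the integral into a finite sum and show that the left-hand side
of \eqref{bk} is triangular in two opposite ways.

Choose $\xi$ with $2\xi\notin\eta\mathbb Z+\Lambda$ and put
$$x_k=\xi+2k\eta,\qquad y_k=x_k-(L+1)\eta.$$
For $0\le k,l\le L$, let
$$b_{kl}=-\theta'(0)\,[L+1]\,\theta(2x_k)\theta(2y_l)
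\Res_{y=y_l}\frac1{K_{L+2}(x_k,y)}.$$
The following lemma combines \eqref{ros} with an elliptic matrix inversion
of a familiar kind; cf.\ \cite{W}.

\begin{lemma}\label{dis}
We have $b_{kl}=0$ for $l<k$, $K_L(x_j,y_l)=0$ for $j<l\le L$, and
$b_{kk}K_L(x_k,y_k)=1$. For $F\in\Theta_L\otimes\Theta_L$,
$$\int_{\mathbb C/\Lambda}(J_uF)(u,\bar u)M_L(u)\,dA
=C_L\sum_{k,l=0}^Lb_{kl}F(x_k,y_l).$$
\end{lemma}

\begin{proof}
Up to sign and periods, $K_{L+2}(x_k,\cdot)$ vanishes at
$y_k,\dots,y_{k+L+1}$ and $K_L(x_j,\cdot)$ at $y_{j+1},\dots,y_{j+L}$. This
gives the first two claims. The third follows from
$$\frac{K_{L+2}(x,y)}{K_L(x,y)}
=\theta(x+(L+1)\eta\pm y)\,\theta(x-(L+1)\eta\pm y).$$
If $k<j\le L$, the odd elliptic function
$\theta(2y)K_L(x_j,y)/K_{L+2}(x_k,y)$ has poles only at
$\pm y_k,\dots,\pm y_j$, so its residues at $y_k,\dots,y_j$ add up to zero.
Altogether,
$$\sum_lb_{kl}K_L(x_j,y_l)=\delta_{jk}.$$
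In particular, the functions $K_L(x_j,\cdot)$ form a basis of $\Theta_L$,
and it suffices to treat $F(u,v)=\phi(u)K_L(x_j,v)$. The right-hand side is
then $C_L\phi(x_j)$. So is the left-hand side, as we see by applying
$J_w^{-1}$ to \eqref{ros} with $f=J\phi$.
\end{proof}

For $\bk\in\{0,\dots,L\}^n$, write $x_\bk=(x_{k_1},\dots,x_{k_n})$ and
$|\bk|=\sum k_i$, and define $y_\bk$ similarly. Call $\bk$
\emph{separated} if $|k_i-k_j|\geq\kappa$ for $i\neq j$. The set $\cS$ of
increasing separated tuples has $\binom{N+n}n$ elements. The next argument
is standard; cf.\ \cite[Section 2]{R1}.

\begin{lemma}\label{int}
If $x_k\pm x_l\notin\Lambda$ for $0\le k<l\le L$, then the evaluations at
$x_\bk$, $\bk\in\cS$, form a basis of $V^*$.
\end{lemma}

\begin{proof}
We show by induction on $N+n$ that a function $f\in V$ vanishing at these
points is zero. This is clear if $N=0$ or $n=0$. The function
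$f(x_0,u_2,\dots,u_n)$ vanishes at the separated tuples formed from
$x_\kappa,\dots,x_L$, so it is zero by induction. Hence $f$ is divisible by
$\prod_i\theta(u_i\pm x_0)$. The quotient has degree $N-1$ and vanishes at
the separated tuples formed from $x_1,\dots,x_L$, so it is zero too.
\end{proof}

Applying Lemma \ref{dis} in each variable gives
$$B(f,g)=\sum_{\bk,\bl}f(x_\bk)g(y_\bl)\Delta(x_\bk)\Delta(y_\bl)
\rho_{\bk\bl},\qquad
\rho_{\bk\bl}=P_{-L-2}(x_\bk,y_\bl)\prod_{i=1}^nb_{k_il_i}.$$
Apart from a constant and the symmetric factor
$\prod_i\theta(2x_{k_i})\theta(2y_{l_i})$, the coefficient $\rho_{\bk\bl}$
equals
$$\Res_{v=y_\bl}\Psi_{-L-2}(x_\bk,v)=(-1)^n\Res_{u=x_\bk}\Psi_{-L-2}(u,y_\bl).$$
By quasi-invariance, it is unchanged if we interchange two entries of $\bk$
that differ by at most $m$, and likewise for $\bl$. Such an interchange
reverses the sign of $\Delta$. Hence the sum over the
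$\mathfrak S_n$-orbit of a non-separated $\bk$ or $\bl$ is zero, and
\begin{equation}\label{tri}
B(f,g)=\sum_{\bk,\bl\in\cS}B_{\bk\bl}\,f(x_\bk)g(y_\bl),
\end{equation}
where $B_{\bk\bl}$ collects the terms from the orbits of $\bk$ and $\bl$.
Since $b$ is triangular, $B_{\bk\bl}=0$ unless $\bk=\bl$ or $|\bk|<|\bl|$.
Proposition \ref{ba}(iii) and (iv) give
\begin{equation}\label{dia}
B_{\bk\bk}=n!\,\frac{\prod_{i<j}\prod_{s=0}^m
\theta(x_{k_i}+2s\eta\pm x_{k_j})\,\theta(y_{k_i}-2s\eta\pm y_{k_j})}
{\prod_iK_L(x_{k_i},y_{k_i})}.
\end{equation}

Now let $\bj,\bl\in\cS$. The denominator of \eqref{ker} is non-zero at
$(x_\bj,y_\bl)$, and the zeroes of $K_L$ show that $\cK(x_\bj,y_\bl)=0$
unless $\bl=\bj$ or $|\bl|<|\bj|$. For $\bl=\bj$ only the identity
permutation contributes. Proposition \ref{ba}(iii), now with $\lambda=L$
and $\epsilon=-1$, supplies exactly the factors of
$\Delta_m(x_\bj)\Delta_m(y_\bj)$ that are missing from the numerator of
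\eqref{dia}. Thus
$$B_{\bj\bj}\,\cK(x_\bj,y_\bj)=n!.$$
It follows that the linear functional
$$f\mapsto B(f,\cK(x_\bj,\cdot))-n!\,f(x_\bj)$$
is a combination of the evaluations at $x_\bk$ with $|\bk|<|\bj|$.

Finally, replace $(\eta,\xi)$ by $(-\eta,\xi+2L\eta)$. This does not change
$B$ or $\cK$, but it replaces $x_k$ by $x_{L-k}$. So the same functional is
also a combination of the evaluations with $|\bk|>|\bj|$. By Lemma
\ref{int} it is zero. Thus \eqref{bk} holds for $w=x_\bj$, and by Lemma
\ref{int} again it holds for all $w$.

\section{Positivity}\label{pos}

We now finish the proof of Theorem \ref{main}. By continuity, \eqref{tri}
and \eqref{dia} remain valid for all non-zero $\eta\in\Omega_{L+1}$, with
$\xi$ chosen as before. Lemma \ref{int} applies to both $x_k$ and $y_k$.
Hence $B$ is non-degenerate if and only if every $B_{\bk\bk}$ is non-zero.
The only factors of \eqref{dia} that can vanish are
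$$[k_j-k_i+s],\qquad i<j,\quad|s|\le m.$$
Their arguments lie between $1$ and $L+m$, and for $n\geq2$ the value $L+m$
is attained. So $B$ is non-degenerate for $0\neq\eta\in\Omega_{L_*}$. If
$m\geq2$, the end points of $\Omega_{L_*}$ lie in $\Omega_{L+1}$ and $B$ is
degenerate there. If $m\le1$, then $[L+1]=0$ at the end points, so $C_L$ is
infinite.

At $\eta=0$ the kernel $\cK$ is regular, since $\gamma_L\neq0$ there. Thus
\eqref{bk} holds at $\eta=0$ by continuity, and $B$ is non-degenerate at
that point as well. For generic $\eta$, \eqref{bk} says that $\cK/n!$ is
the inverse of $B$. Hence the singularities of $\cK$ on $\Omega_{L_*}$ are
removable, and \eqref{rep} holds throughout that set.

The forms \eqref{sp} are now a continuous family of non-degenerate
Hermitian forms on the connected set $\Omega_{L_*}$. They all have the same
signature, so the theorem follows from the next lemma.

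\begin{lemma}\label{sq}
If $\eta=1/(2(L+m+2))$, then
$$W(u)=|\Delta(u)|^2\prod_{i<j}\big|H_m(u_i,\bar u_j+\tfrac12)\big|^2
\prod_{i=1}^nM_L(u_i)\geq0.$$
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{pm}
P_m(u,v)=(-1)^{m\binom n2}\prod_{i\neq j}K_m(u_i,v_j).
\end{equation}
The product $\prod_{i,j}K_m(u_i,v_j)$ is symmetric in $u$, hence
quasi-invariant. If $v_i=u_i+(m+1)\eta$ for all $i$, then
$$K_m(u_i,v_j)K_m(u_j,v_i)=(-1)^m\prod_{s=1}^m
\theta(v_i-2s\eta\pm v_j)\,\theta(u_i+2s\eta\pm u_j).$$
So \eqref{pm} follows from Lemma \ref{uni}(b) for generic $\eta$, and then
for our value of $\eta$ by continuity.

By \eqref{k2}, the recursion \eqref{rec} involves $\lambda$ only through
$\lambda\eta$. Let us subtract $\frac12$ from $\lambda\eta$. Each of the
$2m(n-1)$ factors of the form $\theta(x\pm v_j)$ coming from \eqref{k2}
becomes $-\theta(x\pm(v_j+\frac12))$, and the constant in front is
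multiplied by $(-1)^{m(n-1)}$. By induction, the total effect is to add
$\frac12$ to each $v_j$ and to multiply by $(-1)^{m\binom n2}$. Since
$(-L-2)\eta=m\eta-\frac12$, we obtain
$$J_uP_{-L-2}(u,v)=\prod_{i\neq j}H_m(u_i,v_j+\tfrac12).$$
For $v=\bar u$, the factors $(i,j)$ and $(j,i)$ are complex conjugate.
\end{proof}

\section{Proof of Proposition \ref{inv}}\label{ins}

The case $n=1$ is \cite[Proposition 3.1]{Ro}, so let $n\geq2$. By
continuity we may take $\eta$ generic.

\begin{lemma}\label{kid}
If $\lambda>m$ or $\lambda<-d$, then
$$D^u_{\lambda,-m}(a)\Psi_\lambda=(-1)^nD^v_{\lambda,-m}(-a)\Psi_\lambda.$$
\end{lemma}

\begin{proof}
Fix a generic $v$. We first show that each side is a quasi-invariant
function of the form $Q(u)\prod_iK_{\lambda-1}(u_i,v_i)$, with
$Q\in\Theta_{d+1}^{\otimes n}$. For the right-hand side this follows from
\eqref{k1}.

On the left, \eqref{k1} gives a meromorphic $Q$ of degree $d+1$. Simple
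poles on $2u_i\in\Lambda$ are excluded by evenness. For a given pair
$i<j$, write $\Psi_\lambda=F_++F_-$ with $F_\pm\circ s_{ij}=\pm F_\pm$, and
let $D=D^u_{\lambda,-m}(a)$. The function $DF_+$ is symmetric under
$s_{ij}$, so it cannot have a simple pole on $u_i=u_j$. The function $F_-$
vanishes on $u_i-u_j=2s\eta$ for $|s|\le m$. Hence so does each term of
$DF_-$ with $\epsilon_i=\epsilon_j$. A term with $\epsilon_i=-\epsilon_j$
contains the factor
$$\frac{\theta(x-2m\eta)}{\theta(x)}\,F_-(u+\epsilon\eta),\qquad
x=\epsilon_i(u_i-u_j),$$
whose numerator vanishes at $x=2s\eta$ for all $|s|\le m$. Thus $DF_-$ is
regular on $u_i=u_j$ and vanishes on $u_i-u_j=2s\eta$ for $1\le s\le m$.
This proves the claim.

By Lemma \ref{uni}(c), it now suffices to compare the two functions $Q$ at
the points $v_i=u_i\pm\lambda\eta$. Both are even in each $u_i$ and each
$v_i$, so we may assume $v_i=u_i-\lambda\eta$ for all $i$. By \eqref{k1},
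only the term $\epsilon=(1,\dots,1)$ survives on the left, and only
$\epsilon=(-1,\dots,-1)$ on the right. These contribute
$$\prod_i[\lambda]\,\theta(u_i+\vec a-\tfrac12\lambda\eta)$$
times, respectively,
$$\prod_{i<j}\frac{\theta(u_i+u_j-2m\eta)}{\theta(u_i+u_j)}\,
P_\lambda(u+\eta,v),\qquad
\prod_{i<j}\frac{\theta(v_i+v_j+2m\eta)}{\theta(v_i+v_j)}\,
P_\lambda(u,v-\eta),$$
where $\eta$ is added to or subtracted from every coordinate. By
Proposition \ref{ba}(iii) with $\epsilon=-1$, both expressions equal
$\prod_{i<j}\prod_{s=1}^m\theta(u_i-2s\eta\pm u_j)\theta(v_i+2s\eta\pm v_j)$.
\end{proof}

We have
$$\frac{\Delta_m(u+\epsilon\eta)}{\Delta_m(u)}=\prod_{i<j}
\frac{\theta(\epsilon_iu_i+\epsilon_ju_j+2\kappa\eta)}
{\theta(\epsilon_iu_i+\epsilon_ju_j-2m\eta)},$$
so $D_{L,-m}(a)\circ\Delta_m=\Delta_m\circ D(a)$. Antisymmetrizing Lemma
\ref{kid} with $\lambda=L>m$ therefore gives
$$D^u(a)\cK=(-1)^nD^v(-a)\cK.$$
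If $R(u,\bar v)$ is a reproducing kernel and $A$ is any operator, then
$A^uR=(\overline{A^*})^vR$, where the bar on an operator denotes
conjugation by $f\mapsto\overline{f(\bar u)}$. Applying this to
$R=J_u\cK$, we get
$$\big(JD(a)J^{-1}\big)^*=(-1)^n\,\overline{D(-a)}.$$
For real $\eta$, $\overline{D(-a)}=D(-\bar a)$. For imaginary $\eta$,
conjugation also changes the sign of $\eta$, and substituting
$\epsilon\mapsto-\epsilon$ gives $\overline{D(-a)}=(-1)^nD(\bar a)$. Taking
adjoints once more proves the proposition.

\section{Non-integer coupling}\label{nis}

We turn to Theorem \ref{nogo}. Its second assertion is Lemma \ref{kid} with
$\lambda=-L-2$. For the first, suppose that $2(\kappa-j)\eta\notin\Lambda$
for all $j\geq1$, and let $\Psi$ be a solution of Sklyanin's form. Then
$$G(u,v)=\Psi(u,v)-\Psi(s_{12}u,v)$$
also satisfies \eqref{pe}. We show by induction on $r\geq0$ that $G$
vanishes on $u_1-u_2=2r\eta$. This is clear for $r=0$.

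Assume it is known up to $r$. If $r\geq1$, restrict \eqref{pe} to
$u_1-u_2=2r\eta$. The right-hand side vanishes, as do all terms on the left
except those with $(\epsilon_1,\epsilon_2)=(1,-1)$. If $r=0$, take instead
the residue along $u_1=u_2$. The right-hand side has none, and the terms
with $(\epsilon_1,\epsilon_2)=(1,-1)$ and $(-1,1)$ contribute equally, since
$G$ is antisymmetric. In both cases we may cancel the non-zero factor
$[r+1-\kappa]$, and are left with
\begin{equation}\label{red}
\sum_{\epsilon_3,\dots,\epsilon_n}A_\epsilon(u_3,\dots,u_n)\,
g(u_3+\epsilon_3\eta,\dots,u_n+\epsilon_n\eta)=0.
\end{equation}
Here $g(u_3,\dots,u_n)=G(u_1+\eta,u_2-\eta,u_3,\dots,u_n,v)$, with
$u_2=u_1-2r\eta$ and with $u_1$, $v$, $a$ fixed and generic. The
coefficients $A_\epsilon$ are products of the remaining factors in Rains'
operator. They are finite and non-zero when each $u_k$ equals $\pm v_k$
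plus a constant.

We claim that $g=0$. For $n=2$ this is \eqref{red}. If $n>2$ and $g\neq0$,
then $g$ has poles in $u_3$, because its degree is negative. They lie at
$\pm v_3$ plus constants and are finite in number modulo $\Lambda$. As
$\eta$ is generic, there is a pole $z$ such that $z-2\eta$ is not a pole.
Only the terms of \eqref{red} with $\epsilon_3=1$ are singular at
$u_3=z-\eta$. So the leading Laurent coefficient of $g$ at $z$ is a non-zero
function of the same kind, satisfying an equation like \eqref{red} in
$u_4,\dots,u_n$. Repeating this, we arrive at a single non-zero term that
equals zero. This contradiction completes the induction.

Thus $G$ vanishes on infinitely many hyperplanes that are distinct modulo
$\Lambda$, so $G=0$ and $\Psi$ is symmetric in $u_1$ and $u_2$. Since $\Psi$
has no poles along $u_2\pm v_1=\text{const}$, it has none along
$u_1\pm v_1=\text{const}$. It is therefore entire in $u_1$ and of negative
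degree, so $\Psi=0$.

\section{An integral of Selberg type}\label{sel}

When $N=0$, the space $V$ consists of the constants, and the scalar product
is the total mass of $W$. It can be evaluated in closed form.

\begin{corollary}
Let $N=0$, so that $L=\kappa(n-1)$. For $\eta\in\Omega_{L+1}$,
$$\int_{(\mathbb C/\Lambda)^n}W(u)\,dA=\frac{n!\,C_L^n}{[1]_L^n}
\prod_{j=1}^{n-1}[1]_{\kappa j}\,[\kappa]_{\kappa j},$$
where the right-hand side is defined by continuity at $\eta=0$.
\end{corollary}

\begin{proof}
We may assume that $\eta$ is generic. The only element of $\cS$ is
$\bk=(0,\kappa,\dots,(n-1)\kappa)$, so the integral is $C_L^nB_{\bk\bk}$. In
\eqref{dia}, one has
$$K_L(x_k,y_k)=[1]_L\prod_{r=1}^L\theta(2x_k-2r\eta).$$
All factors of \eqref{dia} that depend on $\xi$ have the form
$\theta(2\xi+2r\eta)$ with $r\in\mathbb Z$. They must cancel, since the
integral does not depend on $\xi$. What remains of the numerator is
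$$\prod_{j=1}^{n-1}\big([\kappa j-m]_\kappa[\kappa j]_\kappa\big)^{n-j}
=\prod_{j=1}^{n-1}[1]_{\kappa j}[\kappa]_{\kappa j}.\qedhere$$
\end{proof}

\section{The sign of the weight}\label{sig}

The weight is non-negative for all $\eta\in\Omega_{L+1}$ when $\kappa=1$.
For any $\kappa$, it is non-negative at the point given in Lemma \ref{sq}.
For $n\geq2$ and $\kappa\geq3$, however, it is not non-negative on all of
$\Omega_{L_*}$. To see this, consider an end point of $\Omega_{L_*}$. There
$W$ is real analytic, and it is not identically zero, by Proposition
\ref{ba}(iii). If it were non-negative, the form would be positive
definite, contrary to Theorem \ref{main}. So $W$ takes negative values at
the end point, and hence for all nearby $\eta$.

It remains open whether $W\geq0$ throughout $\Omega_{L+m+2}$. We also do
not know whether, for non-integer $\kappa>0$, there is an invariant scalar
product given by a positive measure outside the class covered by Theorem
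\ref{nogo}. The eigenvalue densities found in \cite{XCR} for
$\kappa=\frac12$ and $\kappa=2$ may be viewed as rational analogues of such
measures.

\begin{thebibliography}{XCR}

\bibitem[C]{C} O.\ A.\ Chalykh, \emph{Macdonald polynomials and algebraic
integrability}, Adv.\ Math.\ 166 (2002), 193--259.

\bibitem[CE]{CE} O.\ Chalykh and P.\ Etingof, \emph{Orthogonality relations
and Cherednik identities for multivariable Baker--Akhiezer functions},
Adv.\ Math.\ 238 (2013), 246--289.

\bibitem[CV]{CV} O.\ A.\ Chalykh and A.\ P.\ Veselov, \emph{Commutative
rings of partial differential operators and Lie algebras}, Comm.\ Math.\
Phys.\ 126 (1990), 597--611.

\bibitem[FV]{FV} G.\ Felder and A.\ P.\ Veselov, \emph{Baker--Akhiezer
function as iterated residue and Selberg-type integral}, Glasg.\ Math.\ J.\
51 (2009), no.\ A, 59--73.

\bibitem[R1]{R1} E.\ M.\ Rains, \emph{$BC_n$-symmetric abelian functions},
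Duke Math.\ J.\ 135 (2006), 99--180.

\bibitem[R2]{R2} E.\ M.\ Rains, \emph{Multivariate quadratic
transformations and the interpolation kernel}, SIGMA 14 (2018), paper 019.

\bibitem[RR]{RR} E.\ Rains and S.\ Ruijsenaars, \emph{Difference operators
of Sklyanin and van Diejen type}, Comm.\ Math.\ Phys.\ 320 (2013),
851--889.

\bibitem[Ro]{Ro} H.\ Rosengren, \emph{Sklyanin invariant integration},
Int.\ Math.\ Res.\ Not.\ 2004, 3207--3232; math/0405072.

\bibitem[S1]{S1} E.\ K.\ Sklyanin, \emph{Some algebraic structures
connected with the Yang--Baxter equation}, Funct.\ Anal.\ Appl.\ 16 (1982),
263--270.

\bibitem[S2]{S2} E.\ K.\ Sklyanin, \emph{Some algebraic structures
connected with the Yang--Baxter equation. Representations of quantum
algebras}, Funct.\ Anal.\ Appl.\ 17 (1983), 273--284.

\bibitem[Sp]{Sp} V.\ P.\ Spiridonov, \emph{Continuous biorthogonality of
the elliptic hypergeometric function}, arXiv:0801.4137.

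\bibitem[W]{W} S.\ O.\ Warnaar, \emph{Summation and transformation formulas
for elliptic hypergeometric series}, Constr.\ Approx.\ 18 (2002), 479--502.

\bibitem[XCR]{XCR} Z.\ Xiao, Z.\ Chen and S.\ Ryu, \emph{Exact joint
eigenvalue densities of non-Hermitian random matrices are Calogero
scattering states}, arXiv:2609.00164.

\end{thebibliography}
\end{document}
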